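\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\B{{\cal B}}
\def\I{{\cal I}}
\def\U{{\cal U}}
\def\R{{\mathbb R}}
\def\Ss{{\mathbb S}}
\def\d{{\rm d}}
\def\Cap{{\rm Cap}}
\allowdisplaybreaks

\title{Compactness criteria and essential spectrum for stable-like Dirichlet forms with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(P_t)_{t\ge0}$ be the semigroup on $L^2(\R^d;\d x)$ of an $\alpha$-stable-like Dirichlet form whose small and big jumps carry unbounded weights $U_1$ and $U_2$. Shiozawa and Wang proved that $(P_t)_{t\ge0}$ is compact if $U_1(x)/|x|^2\to\infty$, and is not compact if this ratio is bounded at infinity. We give a necessary and sufficient condition for radial weights $U_1$, which need not be monotone and are subject to a mild condition at unit scale. If $U_2$ grows at most linearly, then compactness is equivalent to
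$$R\int_R^{2R}\frac{\d r}{u(r)}\to0,$$
where $u$ is the local average of $U_1$. For faster regular growth of $U_2$, sets of small capacity must be removed from this integral. In particular, big jumps can create compactness, and linear growth is the threshold. Without any symmetry, we determine the essential spectrum when $U_1(x)/|x|^2$ has a finite positive limit, and for $d\ge3$ we obtain an optimal condition on the distribution function of $U_1$.
\end{abstract}

\section{Introduction}

A symmetric Markovian semigroup $P_t=e^{-tL}$ is compact exactly when $L$ has no essential spectrum. On an unbounded space this can be caused by the growth of the coefficients alone. For example, if $u(x)\asymp(1+|x|)^p$, then $-{\rm div}(u\nabla)$ has discrete spectrum in $L^2(\R^d;\d x)$ if and only if $p>2$; see \cite{D85}. On the half-line no growth rate has to be prescribed: by the criterion of Kac and Krein \cite{KK58}, the spectrum of $f\mapsto-(uf')'$ is discrete if and only if $R\int_R^\infty \d r/u(r)\to0$. The aim of this paper is to find a criterion of the latter kind for non-local forms.

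Let $d\ge1$ and $\alpha\in(0,2)$. Throughout, $U_1$ and $U_2$ are nonnegative locally bounded Borel functions on $\R^d$ with
\begin{equation}\label{e:standing}
\inf_{\R^d}U_1>0,\qquad U_2(x)\le c(1+|x|)^q\quad\text{for some }q\in[0,\alpha).
\end{equation}
Put
$$W(x,y)=(U_1(x)+U_1(y)){\bf 1}_{\{|x-y|<1\}}+(U_2(x)+U_2(y)){\bf 1}_{\{|x-y|\ge1\}},$$
and let $(\E,\F)$ be the closure in $L^2(\R^d;\d x)$ of
$$\E(f,g)=\iint(f(x)-f(y))(g(x)-g(y))\frac{W(x,y)}{|x-y|^{d+\alpha}}\,\d x\,\d y,\qquad f,g\in C_c^\infty(\R^d).$$
We write $L$ for the associated nonnegative self-adjoint operator, $P_t=e^{-tL}$, and $\lambda_e=\inf\sigma_{\rm ess}(L)\in[0,\infty]$. Thus $(P_t)_{t\ge0}$ is compact if and only if $\lambda_e=\infty$.

Shiozawa and Wang \cite[Theorem 1.1]{SW} proved that $(P_t)_{t\ge0}$ is compact if $U_1(x)/|x|^2\to\infty$, and is not compact if $\limsup_{|x|\to\infty}U_1(x)/|x|^2<\infty$. Their Theorem 2.1 also gives non-compactness under an averaged version of the second hypothesis. Later, Shiozawa \cite{S25} bounded $\lambda_e$ from above for general regular Dirichlet forms. For power weights in the present setting he added a lower bound, and so studied when $\lambda_e$ is positive. These results settle compactness for power weights, but not for a weight that is large in most places and small in some.

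To state our criterion, let
$$A_\rho(x)=\int_{B(x,\rho)}U_1(y)\,\d y,\qquad\rho>0.$$
This function is continuous and bounded away from zero. We sometimes assume that
\begin{equation}\label{e:unit}
A_2(x)\le cA_{1/2}(x),\qquad x\in\R^d.
\end{equation}
This is a condition at unit scale only. It holds, with $A_1\asymp U_1$, if $U_1(x)\le cU_1(y)$ whenever $|x-y|\le1$. Let $\B$ be the class of nondecreasing functions $b:[0,\infty)\to[0,\infty)$ such that $b(2r+1)\le cb(r)$ and $b(r)\le c(1+r)^q$ for some $c>0$ and $q\in[0,\alpha)$. Each $b\in\B$ is either strictly positive or identically zero. For $\alpha\in(1,2)$ and a compact set $K\subset\R$, define
$$\I(\mu)=\iint\frac{\mu(\d r)\,\mu(\d s)}{(1+|r-s|)^{\alpha-1}},\qquad \Cap(K)=\frac1{\inf_\mu\I(\mu)},$$
where $\mu$ runs over the probability measures on $K$, and $\Cap(\emptyset)=0$.

\begin{thm}\label{T:main}
Assume that $U_1$ is radial and satisfies \eqref{e:unit}, and write $A_1(x)=u(|x|)$.
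\begin{itemize}
\item[{\rm(i)}] Suppose that $U_2(x)\le c(1+|x|)$, which is automatic if $\alpha\le1$. Then $(P_t)_{t\ge0}$ is compact if and only if
\begin{equation}\label{e:KK}
\lim_{R\to\infty}R\int_R^{2R}\frac{\d r}{u(r)}=0.
\end{equation}
\item[{\rm(ii)}] Suppose that $\alpha>1$ and $U_2(x)\asymp b(|x|)$ for a positive $b\in\B$, for instance $b(r)=(1+r)^q$. Then $(P_t)_{t\ge0}$ is compact if and only if
\begin{equation}\label{e:Mol}
\lim_{R\to\infty}\ \inf_{K\subset[R,2R]\ {\rm compact}}\left\{\frac{R\,\Cap(K)}{b(R)}+R\int_{[R,2R]\setminus K}\frac{\d r}{u(r)}\right\}=0.
\end{equation}
\end{itemize}
\end{thm}

The next two theorems require no symmetry. Let $\omega_d$ be the area of the unit sphere $\Ss\subset\R^d$, with $\omega_1=2$, and set
$$\kappa=\frac{d\,\omega_d}{2(2-\alpha)}.$$

\begin{thm}\label{T:ess}
Under \eqref{e:standing} alone,
$$\kappa\liminf_{|x|\to\infty}\frac{U_1(x)}{|x|^2}\le\lambda_e\le\kappa\limsup_{|x|\to\infty}\frac{U_1(x)}{|x|^2}.$$
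If $U_1(x)/|x|^2\to a\in(0,\infty)$, then $\sigma_{\rm ess}(L)=[\kappa a,\infty)$.
\end{thm}

\begin{thm}\label{T:nonradial}
\begin{itemize}
\item[{\rm(i)}] Assume \eqref{e:unit} and that $U_2$ is bounded. Then $(P_t)_{t\ge0}$ is compact if and only if the closure of the local form $\int A_1|\nabla f|^2\,\d x$ on $C_c^\infty(\R^d)$ generates a compact semigroup on $L^2(\R^d;\d x)$.
\item[{\rm(ii)}] Let $d\ge3$. Under \eqref{e:standing} alone, $(P_t)_{t\ge0}$ is compact if
\begin{equation}\label{e:distr}
|\{x\in\R^d:U_1(x)<t\}|=o(t^{d/2})\quad\text{as }t\to\infty.
\end{equation}
If $U_1$ is a nondecreasing function of $|x|$, then \eqref{e:distr} is also necessary.
\end{itemize}
\end{thm}

Some comments on these statements are in order.

\begin{itemize}
\item[(i)] Theorem \ref{T:ess} contains both halves of \cite[Theorem 1.1]{SW}, with the best constant. (The non-compactness half there allows $\inf U_1=0$. To recover it, pass to $U_1+1$, which only enlarges the form.) Theorems \ref{T:main} and \ref{T:nonradial} treat weights for which the lower limit in Theorem \ref{T:ess} is finite and the upper limit is infinite.

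\item[(ii)] For the weights covered by \cite[Theorem 1.1]{SW}, the big jumps have no influence on compactness. By Theorem \ref{T:main}(i), this persists for radial $U_1$ as long as $U_2$ grows at most linearly. It fails for $U_2=(1+|x|)^q$ with any $q\in(1,\alpha)$, because big jumps can then cross shells on which $U_1$ is small; see Example \ref{ex:shell}.

\item[(iii)] Condition \eqref{e:KK} is equivalent to the Kac--Krein condition. The removal of sets of small capacity in \eqref{e:Mol} is modelled on the criteria of Molchanov \cite{M53} and Maz'ya and Shubin \cite{MS05} for Schr\"odinger operators. Here the capacity is one-dimensional and does not depend on the weights. The lower bound in Theorem \ref{T:ess} uses the Hardy-type argument of \cite[Lemma 2.8]{SW} with the optimal test function. The Weyl sequences are the usual ones for Hardy inequalities; compare \cite{Dev}.

\item[(iv)] Theorem \ref{T:main} follows from a necessary condition and a sufficient condition that need neither symmetry nor \eqref{e:unit} (Theorems \ref{thm:non} and \ref{thm:cpt}). Those two hypotheses only serve to make the conditions coincide. We do not obtain a characterization for all weights, and we do not consider the degenerate or singular jumping kernels allowed in \cite[Section 2]{SW}.
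\end{itemize}

Section \ref{s:general} contains the two general conditions. Their proofs combine a smoothing at unit scale with a one-dimensional variational problem. In Section \ref{s:proofs} we prove Theorems \ref{T:main}--\ref{T:nonradial} and give examples.

\section{General results}\label{s:general}

We write $\E(f)=\E(f,f)$ and $\|\cdot\|$ for the norm of $L^2(\R^d;\d x)$. The constants $c,C>0$ may change from line to line. They may depend on $d$, $\alpha$, $U_1$, $U_2$, $b$ and the parameters $\rho,\delta$ below, but not on $R$, on a direction $\theta$, or on the functions being estimated. Put
\begin{gather*}
\Gamma_1f(x)=\int_{|z|<1}\frac{(f(x+z)-f(x))^2}{|z|^{d+\alpha}}\,\d z,\qquad
\Gamma_2f(x)=\int_{|z|\ge1}\frac{(f(x+z)-f(x))^2}{|z|^{d+\alpha}}\,\d z,\\
\Gamma f(x)=\int_{\R^d}\frac{(f(x+z)-f(x))^2}{(1+|z|)^{d+\alpha}}\,\d z.
\end{gather*}
Then $\Gamma_2f\le C\Gamma f$ and $\E(f)=2\int U_1\Gamma_1f\,\d x+2\int U_2\Gamma_2f\,\d x$.

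For $b\in\B$, $R\ge2$ and a positive continuous function $w$ on $[R,2R]$, let
$$M_b(R;w)=\inf_{K\subset[R,2R]\ {\rm compact}}\left\{\frac{R\,\Cap(K)}{b(R)}+R\int_{[R,2R]\setminus K}\frac{\d r}{w(r)}\right\}.$$
If $\alpha\le1$ or $b\equiv0$, only $K=\emptyset$ is admitted, so that $M_b(R;w)=R\int_R^{2R}\d r/w(r)$.

\subsection{Preliminaries}

Fix a nonnegative $\eta\in C_c^\infty(B(0,1))$ with integral $1$. For $\delta\in(0,1)$, let $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$ and $T_\delta f=\eta_\delta*f$.

\begin{lem}\label{lem:smooth}
Let $f\in C_c^\infty(\R^d)$, let $G$ be Lipschitz with compact support, and let $b\in\B$.
\begin{itemize}
\item[{\rm(i)}] $\|f-T_\delta f\|^2\le C\delta^\alpha\E(f)$, with $C$ independent of $\delta$.
\item[{\rm(ii)}] If $\rho\le1-\delta$, then $\int A_\rho|\nabla T_\delta f|^2\,\d x\le C\E(f)$.
\item[{\rm(iii)}] If $\rho\ge1+\delta$, then $\int U_1\Gamma_1(T_\delta G)\,\d x\le C\int A_\rho|\nabla G|^2\,\d x$.
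\item[{\rm(iv)}] We have
$$\int b(|x|)\big(|\nabla T_\delta G|^2+\Gamma(T_\delta G)\big)\,\d x\le C\int b(|x|)\Gamma G\,\d x\le C\int b(|x|)\Gamma_2G\,\d x.$$
\end{itemize}
\end{lem}

\begin{proof}
By Jensen's inequality, $(f-T_\delta f)^2\le C\delta^\alpha\Gamma_1f$. This gives (i), since $\inf U_1>0$.

If $|x-y|<\rho\le1-\delta$, then $B(x,\delta)\subset B(y,1)$. As $\nabla\eta_\delta$ has integral zero,
$$|\nabla T_\delta f(x)|^2=\left|\int\nabla\eta_\delta(x-z)(f(z)-f(y))\,\d z\right|^2\le C\Gamma_1f(y).$$
Multiplying by $U_1(y)$ and integrating over $\{|x-y|<\rho\}$ proves (ii).

For (iii), multiply
$$\Gamma_1(T_\delta G)(y)\le C\sup_{B(y,1)}|\nabla T_\delta G|^2\le C\int_{B(y,\rho)}|\nabla G|^2\,\d x$$
by $U_1(y)$ and integrate.

In (iv), we use that $b(|x+z|)\asymp b(|x|)$ for $|z|\le1$. The first inequality then follows from $|\nabla T_\delta G|^2\le C\Gamma G$ and $\Gamma(T_\delta G)\le T_\delta(\Gamma G)$. For the second, let $|z|<1$ and average
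$$(G(x+z)-G(x))^2\le2(G(y)-G(x))^2+2(G(y)-G(x+z))^2$$
over $2<|y-x|<3$. The result is at most $C(\Gamma_2G(x)+\Gamma_2G(x+z))$. This controls the part of $\Gamma G$ with $|z|<1$, and the remaining part is at most $\Gamma_2G$.
\end{proof}

Let $\U=\{f\in C_c^\infty(\R^d):\E(f)+\|f\|^2\le1\}$. The semigroup is compact if and only if $\U$ is precompact in $L^2(\R^d;\d x)$. By Lemma \ref{lem:smooth}(i), $\U$ lies within distance $C\delta^{\alpha/2}$ of $T_\delta\U$, and $T_\delta\U$ is bounded in $H^1(\R^d)$. Rellich's theorem therefore has two consequences. First, the restriction map $\F\to L^2(B;\d x)$ is compact for every ball $B$. Second, $(P_t)_{t\ge0}$ is compact provided that
\begin{equation}\label{e:tight}
\lim_{R\to\infty}\sup_{f\in\U}\int_{|x|>R}(T_\delta f)^2\,\d x=0\quad\text{for all small }\delta>0.
\end{equation}
We also use the following standard fact (see \cite[Proposition 2.1]{HKW}):
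\begin{equation}\label{e:persson}
\lambda_e\le\liminf_{n\to\infty}\E(f_n)\quad\text{if $f_n\in\F$, $\|f_n\|=1$ and $f_n\to0$ weakly in $L^2$.}
\end{equation}

We turn to the one-dimensional quantities. For a finite measure $\mu$ on $\R$, put
$$\Phi_\mu(t)=\int_\R\mu([r,r+t])^2\,\d r=\iint(t-|r-s|)_+\,\mu(\d r)\,\mu(\d s).$$
For positive $\mu$, this function is nondecreasing and $\Phi_\mu(t)\le t\mu(\R)^2$. Let $\alpha>1$. Since $(1+s)^{1-\alpha}=\alpha(\alpha-1)\int_0^\infty(t-s)_+(1+t)^{-1-\alpha}\,\d t$ for $s\ge0$, we have
\begin{equation}\label{e:I}
\I(\mu)=\alpha(\alpha-1)\int_0^\infty\frac{\Phi_\mu(t)}{(1+t)^{1+\alpha}}\,\d t.
\end{equation}
In particular, $\I$ is a nonnegative quadratic form on signed measures. Moreover, for compact $K\ne\emptyset$,
\begin{equation}\label{e:cap}
\max\{1,c|K|^{\alpha-1}\}\le\Cap(K)\le(1+{\rm diam}\,K)^{\alpha-1}.
\end{equation}
The bound $c|K|^{\alpha-1}$ comes from the normalized Lebesgue measure on $K$. The other two are pointwise bounds on the kernel.

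The next lemma identifies $M_b(R;w)/R$, up to a constant factor, with an effective resistance. Set $\beta=b(R)$ if $\alpha>1$, and $\beta=0$ otherwise. For $\varphi\in L^2([R,2R])$, let
$$Q(\varphi)=\int_R^{2R}w\varphi^2\,\d r+\beta\,\I(\varphi\,\d r),$$
where the last term is omitted when $\beta=0$.

\begin{lem}\label{lem:dual}
Let $m=M_b(R;w)/R$.
\begin{itemize}
\item[{\rm(i)}] $\big(\int\varphi\,\d r\big)^2\le mQ(\varphi)$ for all $\varphi\ge0$.
\item[{\rm(ii)}] There is a bounded $\varphi\ge0$ with $\int\varphi\,\d r=1$ and $Q(\varphi)\le6/m$.
\end{itemize}
\end{lem}

\begin{proof}
Write $I=[R,2R]$. For each admissible $K$,
$$\int_I\varphi\,\d r\le\big(\Cap(K)\,\I(\varphi\,\d r)\big)^{1/2}+\Big(\int_{I\setminus K}\frac{\d r}w\Big)^{1/2}\Big(\int_Iw\varphi^2\,\d r\Big)^{1/2},$$
the first term being absent if $K=\emptyset$. The Cauchy--Schwarz inequality gives (i).

For (ii), note that $Q^{1/2}$ is an equivalent Hilbert norm on $L^2(I)$. Hence $Q$ has a minimizer $\varphi$ in the closed convex set $\{\varphi\ge0,\ \int\varphi\,\d r=1\}$. Write $Q_0=Q(\varphi)$ and
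$$p(r)=\beta\int_I(1+|r-s|)^{1-\alpha}\varphi(s)\,\d s.$$
The first variation gives $w\varphi+p\ge Q_0$ a.e.\ on $I$. Since $\int\varphi(w\varphi+p)\,\d r=Q_0$, equality holds a.e.\ on $\{\varphi>0\}$. So $\varphi\le Q_0/w$ is bounded.

The set $K=\{r\in I:p(r)\ge Q_0/2\}$ is compact, and it is empty if $\beta=0$. Off $K$ we have $1/w\le2\varphi/Q_0$ a.e., so $\int_{I\setminus K}\d r/w\le2/Q_0$. If $\nu$ is a probability measure on $K$, the Cauchy--Schwarz inequality for $\I$ yields
$$\frac{Q_0}2\le\int p\,\d\nu\le\beta\,\I(\nu)^{1/2}\I(\varphi\,\d r)^{1/2}\le\big(\beta\,\I(\nu)Q_0\big)^{1/2}.$$
Thus $\Cap(K)/\beta\le4/Q_0$ when $K\neq\emptyset$. In all cases $m\le6/Q_0$.
\end{proof}

\subsection{Condition for non-compactness}

Let $\bar A_\rho(r)$ be the mean of $A_\rho$ over the sphere $\{|x|=r\}$.

\begin{thm}\label{thm:non}
Let $b\in\B$ satisfy $U_2(x)\le Cb(|x|)$. If
$$\limsup_{R\to\infty}M_b(R;\bar A_\rho)>0\quad\text{for some }\rho>1,$$
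then $(P_t)_{t\ge0}$ is not compact.
\end{thm}

\begin{proof}
Fix $\delta\in(0,1)$ with $1+\delta\le\rho$. For $R\ge2$, take $\varphi$ from Lemma \ref{lem:dual}(ii) with $w=\bar A_\rho$, and put
$$\mu=\varphi\,\d r,\qquad G(x)=\mu([|x|,\infty)),\qquad f_R=T_\delta G.$$
Then $f_R\in C_c^\infty(\R^d)$, $0\le f_R\le1$, and $f_R=1$ on $B(0,R-1)$. Hence $\|f_R\|^2\ge cR^d$ and $f_R/\|f_R\|\to0$ weakly. By Lemma \ref{lem:smooth}(iii) and (iv),
\begin{equation}\label{e:test}
\E(f_R)\le CR^{d-1}\int_R^{2R}w\varphi^2\,\d r+C\int b(|x|)\Gamma G\,\d x.
\end{equation}

For $|x|>4R$ we have $\Gamma G(x)\le CR^d|x|^{-d-\alpha}$. This region therefore contributes $O(R^{d+q-\alpha})=o(R^d)$ to the last integral. For $|x|=r$ we have $|G(x+z)-G(x)|\le\mu([r-|z|,r+|z|])$, and so
$$\int_{|x|\le4R}b(|x|)\Gamma G\,\d x\le Cb(R)R^{d-1}\int_0^\infty\frac{\min\{\Phi_\mu(2t),4R\}}{(1+t)^{1+\alpha}}\,\d t.$$
If $\alpha>1$, the right side is at most $Cb(R)R^{d-1}\I(\mu)$ by \eqref{e:I}. If $\alpha\le1$, we use $\Phi_\mu(2t)\le2t$ and obtain the bound $CR^{d+q-\alpha}\log R=o(R^d)$. In both cases \eqref{e:test} gives
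$$\frac{\E(f_R)}{\|f_R\|^2}\le\frac{CQ(\varphi)}R+o(1)\le\frac C{M_b(R;\bar A_\rho)}+o(1).$$
The right side is bounded along a sequence $R\to\infty$, so $\lambda_e<\infty$ by \eqref{e:persson}.
\end{proof}

\subsection{Condition for compactness}

For $\theta\in\Ss$, let $A_{\rho,\theta}(r)=A_\rho(r\theta)$.

\begin{thm}\label{thm:cpt}
Let $b\in\B$ satisfy $U_2(x)\ge cb(|x|)$; the choice $b\equiv0$ is allowed. If
$$\lim_{R\to\infty}\sup_{\theta\in\Ss}M_b(R;A_{\rho,\theta})=0\quad\text{for some }\rho\in(0,1),$$
then $(P_t)_{t\ge0}$ is compact.
\end{thm}

Lemma \ref{lem:dual}(i) concerns only derivatives of monotone functions. The next proposition removes this restriction. Its proof uses the classical dyadic argument behind the Rademacher--Menshov inequality; see \cite{Mo76}.

\begin{prop}\label{prop:osc}
Let $R\ge2$, let $n$ be the largest integer with $2^n\le R/2$, and let $h\in C^1([R/2,3R])$. Put
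$$S_j=\int_{R/2}^{3R-2^j}(h(r+2^j)-h(r))^2\,\d r,\qquad N(h)=\int_{R/2}^{3R}(h')^2\,\d r+\sum_{j=0}^n2^{-j\alpha}S_j.$$
Then, with $C$ depending only on $\alpha$,
$$\max_{[R,2R]}|h-h(R)|^2\le\frac{CM_b(R;w)}R\left\{\int_R^{2R}w(h')^2\,\d r+b(R)N(h)\right\}.$$
\end{prop}

\begin{proof}
Let $H(r)=\max_{[R,r]}|h-h(R)|$ for $r\in[R,2R]$. For $r_1<r_2$,
\begin{equation}\label{e:H}
0\le H(r_2)-H(r_1)\le\max_{[r_1,r_2]}|h-h(r_1)|.
\end{equation}
So $H$ is Lipschitz, and $\varphi=H'$ satisfies $0\le\varphi\le|h'|$ a.e.\ and $\int\varphi\,\d r=H(2R)$. By Lemma \ref{lem:dual}(i), it remains to show that $\mu=\varphi\,\d r$ satisfies $\I(\mu)\le CN(h)$ when $\alpha>1$.

The function $r\mapsto\mu([r,r+2^n])$ has integral $2^n\mu(\R)$, and it is supported in an interval of length $R+2^n\le5\cdot2^n$. Hence $\Phi_\mu(2^n)\ge2^n\mu(\R)^2/5$, and therefore $\Phi_\mu(t)\le5t2^{-n}\Phi_\mu(2^n)$ for all $t$. We use this bound in \eqref{e:I} for $t\ge2^n$, and the monotonicity of $\Phi_\mu$ for $t\le2^n$. This gives
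\begin{equation}\label{e:dyadic}
\I(\mu)\le C\sum_{j=0}^n2^{-j\alpha}\Phi_\mu(2^j).
\end{equation}

For $0\le j\le n$, put
$$v_j(r)=\max_{[r,r+2^j]}|h-h(r)|,\qquad O_j=\int_{R/2}^{3R-2^j}v_j(r)^2\,\d r.$$
The mass $\mu([r,r+2^j])$ vanishes unless $r\in[R-2^j,2R]\subset[R/2,3R-2^j]$, and then it is at most $2v_j(r)$ by \eqref{e:H}. Thus $\Phi_\mu(2^j)\le4O_j$. Clearly $O_0\le\int_{R/2}^{3R}(h')^2\,\d r$. Moreover,
$$v_{j+1}(r)\le\max\big\{v_j(r),\ |h(r+2^j)-h(r)|+v_j(r+2^j)\big\},$$
so that for $j<n$ and $\varepsilon>0$,
$$O_{j+1}\le(2+\varepsilon)O_j+(1+\varepsilon^{-1})S_j.$$
Since $\alpha>1$, we can choose $\varepsilon$ with $2+\varepsilon<2^\alpha$. Multiplying by $2^{-(j+1)\alpha}$ and summing yields $\sum_{j=0}^n2^{-j\alpha}O_j\le CN(h)$. Together with \eqref{e:dyadic}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:cpt}}]
We verify \eqref{e:tight} for $\delta\le1-\rho$. Let $f\in C_c^\infty(\R^d)$, $g=T_\delta f$, and
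$$e(x)=A_\rho(x)|\nabla g(x)|^2+b(|x|)\big(|\nabla g(x)|^2+\Gamma g(x)\big).$$
By Lemma \ref{lem:smooth}(ii) and (iv), $\int e\,\d x\le C\E(f)$.

We first estimate $g$ along a ray. Put $D_t(x)=t^{-d}\int_{|z|<2t}(g(x+z)-g(x))^2\,\d z$. If $|x-x'|=t$, comparing both $g(x)$ and $g(x')$ with $g(y)$ and averaging over $y\in B(x,t)$ gives
$$(g(x)-g(x'))^2\le C(D_t(x)+D_t(x')).$$
Also $\sum_{j\ge0}2^{-j\alpha}D_{2^j}(x)\le C\Gamma g(x)$. Hence $h(r)=g(r\theta)$ satisfies
$$N(h)\le C\int_{R/2}^{3R}\big(|\nabla g|^2+\Gamma g\big)(r\theta)\,\d r.$$
Fix $R_0\ge2$ and let $\varepsilon(R_0)=\sup_{R\ge R_0}\sup_\theta M_b(R;A_{\rho,\theta})$. Set
$$R_k=2^kR_0,\qquad o_k=\max_{[R_k,R_{k+1}]}|h-h(R_k)|.$$
Since $b(R)\le Cb(r)$ for $r\ge R/2$, Proposition \ref{prop:osc} shows that
\begin{equation}\label{e:ok}
R_k^do_k^2\le C\varepsilon(R_0)\int_{R_k/2}^{3R_k}e(r\theta)r^{d-1}\,\d r.
\end{equation}

As $h$ vanishes for large $r$, we have $|h|\le2\sum_{l\ge k}o_l$ on $[R_k,R_{k+1}]$. By Young's inequality for sequences and \eqref{e:ok},
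\begin{align*}
\int_{R_0}^\infty h(r)^2r^{d-1}\,\d r&\le C\sum_{k\ge0}\Big(\sum_{l\ge k}2^{-(l-k)d/2}R_l^{d/2}o_l\Big)^2\\
&\le C\sum_{l\ge0}R_l^do_l^2\le C\varepsilon(R_0)\int_0^\infty e(r\theta)r^{d-1}\,\d r.
\end{align*}
Integration over $\theta$ gives $\int_{|x|>R_0}g^2\,\d x\le C\varepsilon(R_0)\E(f)$. Since $\varepsilon(R_0)\to0$ as $R_0\to\infty$, \eqref{e:tight} follows.
\end{proof}

\section{Proofs of Theorems \ref{T:main}--\ref{T:nonradial} and examples}\label{s:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
Since $U_1$ is radial, \eqref{e:unit} gives $A_{1/2,\theta}\asymp u\asymp\bar A_2$, uniformly in $\theta$. Replacing $w$ by a comparable function changes $M_b(R;w)$ by a bounded factor. Thus (ii) follows from Theorem \ref{thm:non} with $\rho=2$ and Theorem \ref{thm:cpt} with $\rho=1/2$.

In (i), sufficiency is Theorem \ref{thm:cpt} with $b\equiv0$. For necessity, Theorem \ref{thm:non} with $b(r)=(1+r)^{q\wedge1}$ shows that $M_b(R;u)\to0$. If $\alpha\le1$, this is \eqref{e:KK}. If $\alpha>1$, every nonempty $K$ has $R\,\Cap(K)/b(R)\ge1/2$ by \eqref{e:cap}. So for large $R$ the infimum is attained at $K=\emptyset$, and \eqref{e:KK} follows again.
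\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:ess}}]
Let $a>0$, and let $V\ge0$ be smooth with $V(x)=a|x|^2$ for large $|x|$. Let $\E_V$ be the bilinear expression $\E$ with $(U_1,U_2)$ replaced by $(V,0)$. For smooth $\phi$, put
$$L_V\phi(x)=2\lim_{\varepsilon\to0}\int_{\varepsilon<|z|<1}(\phi(x)-\phi(x+z))(V(x)+V(x+z))\frac{\d z}{|z|^{d+\alpha}}.$$
The even part in $z$ of the product of the two brackets is $O(|z|^2)$. So the limit is locally uniform, and $\E_V(\phi,v)=\int vL_V\phi\,\d x$ for $v\in C_c^\infty(\R^d)$.

Let $\sigma^2=\int_{|z|<1}z_1^2|z|^{-d-\alpha}\,\d z=\omega_d/(d(2-\alpha))$, so that $\kappa=\sigma^2d^2/2$. For large $|x|$ we have $V(x)+V(x+z)=a(2|x|^2+2\langle x,z\rangle+|z|^2)$, and Taylor's formula gives
$$\big|L_V\phi(x)+2a\sigma^2{\rm div}(|x|^2\nabla\phi)(x)\big|\le C\sup_{B(x,1)}\big(|\nabla\phi|+|x||\nabla^2\phi|+|x|^2|\nabla^3\phi|\big).$$
Suppose that $\phi(x)=|x|^{-d/2}F(\log|x|)$ for large $|x|$, where $F,F',F'',F'''$ are bounded. Then ${\rm div}(|x|^2\nabla\phi)=|x|^{-d/2}(F''-d^2F/4)(\log|x|)$, and hence
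\begin{equation}\label{e:LV}
L_V\phi(x)=a|x|^{-d/2}(\kappa F-2\sigma^2F'')(\log|x|)+O(|x|^{-d/2-1}).
\end{equation}
The error constant depends on $F$ only through these four bounds.

\emph{Lower bound.} Let $0<a<\liminf U_1(x)/|x|^2$, and choose $V\le U_1$. Take a smooth $\phi>0$ equal to $|x|^{-d/2}$ for $|x|\ge1$. By \eqref{e:LV}, the continuous function $L_V\phi/\phi$ tends to $\kappa a$ at infinity. Let $\varepsilon>0$. From
$$(\phi(x)-\phi(y))\left(\frac{f(x)^2}{\phi(x)}-\frac{f(y)^2}{\phi(y)}\right)\le(f(x)-f(y))^2$$
we obtain a ball $B$ and a constant $C$ such that, for all $f\in C_c^\infty(\R^d)$,
$$\E(f)\ge\E_V(\phi,f^2/\phi)=\int\frac{L_V\phi}\phi f^2\,\d x\ge(\kappa a-\varepsilon)\|f\|^2-C\int_Bf^2\,\d x.$$
The inequality between the outer terms extends to $\F$. If $\lambda_e<\infty$, apply it to a normalized, weakly null Weyl sequence for $\lambda_e$. Such a sequence is bounded in $\F$, so it tends to $0$ in $L^2(B;\d x)$. Hence $\lambda_e\ge\kappa a-\varepsilon$, which proves the lower bound.

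\emph{Approximate eigenfunctions.} Fix $\tau\ge0$ and a nonzero $\chi\in C_c^\infty((1,2))$. Put
$$F_n(t)=\chi(t/n)\cos(\tau t),\qquad f_n(x)=|x|^{-d/2}F_n(\log|x|),\qquad\lambda=\kappa a+2a\sigma^2\tau^2.$$
Then $f_n\in C_c^\infty(\R^d)$ vanishes for $|x|<e^n$, and $\|f_n\|^2\asymp n$. Thus $\hat f_n=f_n/\|f_n\|$ tends weakly to $0$. Since $\int(F_n''+\tau^2F_n)^2\,\d t=O(1/n)$, \eqref{e:LV} gives
\begin{equation}\label{e:quasi}
\|L_V\hat f_n-\lambda\hat f_n\|\to0.
\end{equation}

The big jumps are negligible for $f_n$. Indeed, $|f_n|\le C|x|^{-d/2}$ and $|\nabla f_n|\le C|x|^{-d/2-1}$. In $\int U_2\Gamma_2f_n\,\d x$, the pairs $(x,y)$ with $|x-y|\le|x|/2$ contribute at most $C\int_{|x|\ge e^n/2}|x|^{q-\alpha-d}\,\d x$. For the other pairs with $|x-y|\geq1$, we have $|x-y|\ge\max\{|x|,|y|\}/3$ and $U_2(x)\le C|x-y|^q$. They contribute at most $C\int f_n^2|x|^{q-\alpha}\,\d x$. Therefore
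\begin{equation}\label{e:big}
\int U_2\Gamma_2f_n\,\d x\le Ce^{-n(\alpha-q)}\to0.
\end{equation}

\emph{Upper bound.} Let $a>\limsup U_1(x)/|x|^2$ and $\tau=0$. For large $n$, we have $U_1\le V$ on the $1$-neighbourhood of the support of $f_n$. By \eqref{e:quasi} and \eqref{e:big}, $\limsup\E(\hat f_n)\le\kappa a$. So $\lambda_e\le\kappa a$ by \eqref{e:persson}.

\emph{The whole essential spectrum.} Let $U_1(x)/|x|^2\to a\in(0,\infty)$. On the same neighbourhood, $|U_1-V|\le\varepsilon_n\min\{U_1,V\}$ with $\varepsilon_n\to0$. The Cauchy--Schwarz inequality, \eqref{e:quasi} and \eqref{e:big} give
$$|\E(\hat f_n,v)-\lambda\langle\hat f_n,v\rangle|\le o(1)\big(\E(v)+\|v\|^2\big)^{1/2}$$
uniformly in $v\in C_c^\infty(\R^d)$, and hence uniformly in $v\in\F$. Taking $v=(1+L)^{-1}\psi$ with $\|\psi\|\le1$, we get
$$\|\hat f_n-(1+\lambda)(1+L)^{-1}\hat f_n\|\to0.$$
By Weyl's criterion, $(1+\lambda)^{-1}\in\sigma_{\rm ess}((1+L)^{-1})$, that is, $\lambda\in\sigma_{\rm ess}(L)$. As $\tau$ varies, $\lambda$ covers $[\kappa a,\infty)$. The opposite inclusion is the lower bound.
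\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:nonradial}}]
(i) Let $\U'=\{f\in C_c^\infty(\R^d):\int A_1|\nabla f|^2\,\d x+\|f\|^2\le1\}$ and $\delta\le1/2$. Since $U_2$ is bounded, $\int U_2\Gamma_2f\,\d x\le C\|f\|^2$. By \eqref{e:unit} and Lemma \ref{lem:smooth}(ii) and (iii),
$$T_\delta\U\subset C_\delta\,\U',\qquad T_\delta\U'\subset C_\delta\,\U.$$
Also $\|f-T_\delta f\|\to0$ as $\delta\to0$, uniformly on $\U$ and on $\U'$. On $\U$ this is Lemma \ref{lem:smooth}(i). On $\U'$ it follows from $\|f-T_\delta f\|\le\delta\|\nabla f\|$ and $\inf A_1>0$. Hence $\U$ is precompact in $L^2$ if and only if $\U'$ is.

(ii) Let $I_1\psi=|\cdot|^{1-d}*\psi$ and $\|v\|_{d,\infty}=\sup_{s>0}s|\{|v|>s\}|^{1/d}$. We use the inequality
\begin{equation}\label{e:oneil}
\|I_1(v\psi)\|\le C\|v\|_{d,\infty}\|\psi\|,\qquad d\ge3.
\end{equation}
It combines O'Neil's product and convolution inequalities in Lorentz spaces \cite{ON}, namely $L^{d,\infty}\cdot L^2\subset L^{p,2}$ and $L^{d/(d-1),\infty}*L^{p,2}\subset L^2$, with $p=2d/(d+2)>1$.

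Let $m_0=|B(0,1/2)|$. If $A_{1/2}(x)<t$, then the set $\{U_1<2t/m_0\}$ covers at least half of $B(x,1/2)$. By Fubini's theorem and \eqref{e:distr},
$$|\{A_{1/2}<t\}|\le2|\{U_1<2t/m_0\}|=o(t^{d/2}).$$
So the bounded function $v=A_{1/2}^{-1/2}$ satisfies $s^d|\{v>s\}|\to0$ as $s\to0$, and each set $\{v>s\}$ has finite measure. It follows that $v_R=v{\bf 1}_{\{|x|>R\}}$ satisfies $\|v_R\|_{d,\infty}\to0$ as $R\to\infty$.

Let $f\in\U$, $\delta\le1/2$, $g=T_\delta f$ and $\psi=A_{1/2}^{1/2}|\nabla g|$. Then $\|\psi\|\le C$ by Lemma \ref{lem:smooth}(ii). For $|x|>2R$,
$$|g(x)|\le CI_1(|\nabla g|)(x)\le CI_1(v_R\psi)(x)+C_R|x|^{1-d}.$$
The last term is square integrable at infinity, because $d\ge3$. By \eqref{e:oneil}, the limit in \eqref{e:tight} is at most $C\|v_R\|_{d,\infty}^2$ for every $R$. It is therefore zero, and $(P_t)_{t\ge0}$ is compact.

Conversely, let $U_1(x)=u_0(|x|)$ with $u_0$ nondecreasing, and let $b(r)=(1+r)^q$. On $[R,2R]$ we have $\bar A_2\le Cu_0(3R)$. A set $K$ either leaves half of $[R,2R]$ uncovered or has $|K|\ge R/2$. Hence, by \eqref{e:cap},
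$$M_b(R;\bar A_2)\ge c\min\{R^2/u_0(3R),\,R^{\alpha-q}\}.$$
If $(P_t)_{t\ge0}$ is compact, Theorem \ref{thm:non} forces $u_0(r)/r^2\to\infty$, which implies \eqref{e:distr}.
\end{proof}

We end with two examples. They include weights that satisfy neither hypothesis of \cite[Theorem 1.1]{SW}.

\begin{exam}\label{ex:shell}\rm
Let $p>2$, $s\in[0,2]$, $\gamma\in[0,1)$ and $q\in[0,\alpha)$. Put $S=\bigcup_{n\ge1}[2^n,2^n+2^{\gamma n}]$ and
$$U_1(x)=\min\big\{(1+|x|)^p,\ (1+|x|)^se^{{\rm dist}(|x|,S)}\big\},\qquad U_2(x)=(1+|x|)^q.$$
Then \eqref{e:unit} holds and $A_1\asymp U_1$. We claim that $(P_t)_{t\ge0}$ is compact if and only if
$$s>1+\gamma\qquad\text{or}\qquad q>1+\gamma(\alpha-1).$$
The second alternative is void when $\alpha\le1$.

Let $b(r)=(1+r)^q$. By Theorem \ref{T:main}, compactness is equivalent to $M_b(R;u)\to0$. Taking $K=\emptyset$ gives $M_b(R;u)\le C(R^{2-p}+R^{1+\gamma-s})$. If $\alpha>1$, we may also take
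$$K=\{r\in[R,2R]:{\rm dist}(r,S)\le3\log R\}.$$
For large $R$, this set consists of at most two intervals of length $O(R^\gamma+\log R)$. Any probability measure on $K$ gives mass at least $1/2$ to one of them, so $\Cap(K)\le C(R^\gamma+\log R)^{\alpha-1}$. Hence
$$M_b(R;u)\le C\big(R^{1-q}(R^\gamma+\log R)^{\alpha-1}+R^{2-p}+R^{-1}\big).$$
This proves sufficiency. For necessity, let $R=2^n$. A set $K$ either leaves half of $[R,R+R^\gamma]$ uncovered or has $|K|\ge R^\gamma/2$. By \eqref{e:cap},
$$M_b(R;u)\ge c\min\{R^{1+\gamma-s},\,R^{1-q+\gamma(\alpha-1)}\},$$
and the claim follows.

With $U_2\equiv0$ instead, Theorem \ref{T:main}(i) gives compactness if and only if $s>1+\gamma$. In particular, let $s=\gamma=0$, so that $U_1=1$ on a sequence of shells of unit thickness. The semigroup of the small jumps alone is then not compact, while the full semigroup is compact exactly when $q>1$.
\end{exam}

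\begin{exam}\rm
Let $d\ge3$ and $U_1(x)=1+\sum_{i=1}^d|x_i|^{p_i}$ with $p_i>0$. Then $|\{U_1<t\}|\le Ct^{\sum_i1/p_i}$. By Theorem \ref{T:nonradial}(ii), the semigroup is compact whenever $\sum_i1/p_i<d/2$. This applies to $U_1(x)=1+|x_1|+|x_2|^5+|x_3|^5$ on $\R^3$, which grows only linearly along the first axis.
\end{exam}

\end{document}
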